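\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\OO}{{\cal O}}
\newcommand{\TT}{{\cal T}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\Rep}{{\rm Rep}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\id}{{\rm id}}
\newcommand{\Dim}{{\rm Dim}\,}
\newcommand{\Irr}{{\rm Irr}\,}
\newcommand{\LIM}{\mathop{\rm LIM}}

\begin{document}

\title{A finiteness theorem for the tensor $C^*$--categories generated
by a special object}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For $d\geq3$ and $\mu\neq1$, a single intertwiner space distinguishes the
representation category of $S_\mu U(d)$ from all other tensor $C^*$--categories
generated by a special object with the same parameters. Under any bound on the
quantum dimension, irreducible special objects generate only finitely many other
categories. Similar results hold for all simply connected compact simple Lie
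groups of rank at least two.
\end{abstract}

\section{Introduction}

In \cite{P} Pinzari carried over to the Woronowicz quantum group $S_\mu U(d)$
\cite{Wo} a basic step of the Doplicher--Roberts duality theory \cite{DR}. She
called an object $\rho$ of a tensor $C^*$--category {\sl special} if it has a
Hecke symmetry and an intertwiner obeying the relations of the quantum
determinant. She showed that such an object determines a faithful tensor
$^*$--functor $F$ from $\Rep(S_\mu U(d))$ to the category $\TT_\rho$ generated by
$\rho$.\smallskip

This identifies $\TT_\rho$ only when $F$ is also full. Two criteria for fullness
are known. By the work of Kazhdan and Wenzl \cite{KW} (see \cite{Jor} for the
$C^*$--version) it is enough that $\TT_\rho$ have all the fusion rules of
$SU(d)$. By a theorem of Pinzari and Roberts \cite{PR} it is enough, when
$\mu\neq1$, that the braiding be natural with respect to all the arrows of
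$\TT_\rho$. Both criteria involve infinitely many intertwiner spaces, and neither
says how many other categories there are.\smallskip

Our purpose is to prove the following (Theorem 6.1). Fix a number $D$, and
consider all special objects with $d\geq3$, $\mu\neq1$ and quantum dimension
$[d]_\mu\leq D$. There is an integer $N$, depending only on $D$, such that {\sl $F$
is an equivalence as soon as $(\rho^N,\rho^N)$ is the image of the Hecke algebra}.
Moreover, {\sl irreducibility of $\rho$ already implies that $F$ is an
equivalence, except for finitely many triples $(d,\mu,\TT_\rho)$}, in each of
which $\TT_\rho$ is a fusion category. The second statement is false for $\mu=1$
and for $d=2$.\smallskip

In the language of subfactors, the first statement bounds supertransitivity in
terms of the index. For $d=2$ the problem of bounding supertransitivity goes back
to Jones \cite{Jo}. For subgroups of the classical groups, moment criteria of this
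kind were proved by Guralnick and Tiep \cite{GT}. Our bound comes from a
compactness argument and is not explicit. We do not decide whether the $N$ of the
first statement can be taken independent of $D$, and we do not determine the
exceptional triples.\smallskip

The method is modelled on the theory of lattices of higher rank. Playing
amenability against property (T) is the strategy of Margulis' normal subgroup
theorem \cite{Ma}, and property (T) is available here thanks to Arano \cite{Ar}.
The use of stationary states follows Nevo and Zimmer \cite{NZ} and Boutonnet and
Houdayer \cite{BH}. Applying such arguments to a sequence of quotients is an idea
of \cite{ABB}. The conclusion, however, has no counterpart for lattices, which
have arbitrarily large finite quotients. The difference comes from section
4.\smallskip

In section 2 we collect some estimates on highest weight matrix coefficients of
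the deformation $G_\mu$ of a compact simple Lie group. In section 3 we adapt the
Nevo--Zimmer argument to Yetter--Drinfeld algebras over $G_\mu$.\smallskip

In section 4 we study the first irreducible representations which become
reducible under a tensor functor. We show that they can be found far from the
walls of the Weyl chamber, and that each of them imposes an inequality on natural
transformations.\smallskip

In section 5 we bound the size of all proper quotients of $\Rep(G_\mu)$, for every
$G$ of rank at least two. In section 6 we deduce the main result.

\section{Preliminaries on the quantum group $G_\mu$}

In sections 2--5, $G$ is a simply connected compact simple Lie group of rank at
least $2$, and $0<\mu<1$. We use the conventions of \cite{NT}. We write $T$ for
the maximal torus, $\alpha_i$ and $\omega_i$, $i\in I$, for the simple roots and
the fundamental weights, $P_+$ for the set of dominant weights, and $\varrho$ for
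half the sum of the positive roots. Short roots have squared length $2$. The
notation $\lambda\to\infty$ means that all coordinates of $\lambda\in P_+$ tend to
infinity.

Let $\OO$ be the Hopf $^*$--algebra of $G_\mu$, with counit $\epsilon$, antipode
$\kappa$ and Haar state $h$. Since $G_\mu$ is coamenable, the universal and
reduced $C^*$--norms on $\OO$ agree. The generators of the quantized enveloping
algebra satisfy $\Delta(E_i)=E_i\otimes1+K_i\otimes E_i$, where $K_i$ acts as
$\mu^{(\alpha_i,\gamma)}$ on vectors of weight $\gamma$.

Matrix coefficients $u_{kl}$ of a unitary representation $V$ refer to an
orthonormal basis of weight vectors $v_k$, of weights $\gamma_k$. The normalized
quantum trace $\tr_V$ is the state on $B(H_V)$ with diagonal density
$w_k=\mu^{-(2\varrho,\gamma_k)}/\dim_\mu V$. One has
$$\sum_kw_ku_{ka}u_{kb}^*=\delta_{ab}w_a,\qquad
\sum_aw_a^{-1}u_{ka}^*u_{la}=\delta_{kl}w_k^{-1}.\eqno(2.1)$$
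If $V$ is irreducible, then $(\id\otimes h)(V(X\otimes1)V^*)=\tr_V(X)1$.

In the irreducible representation $V_\lambda$ we take $v_0$ to be the highest
weight vector, and we set $x_\lambda=u_{00}$. Then
$x_\lambda x_\nu=x_{\lambda+\nu}$, and $\kappa$ interchanges $x_\lambda$ and
$x_\lambda^*$. Weyl's formula reads
$$\mu^{(2\varrho,\lambda)}\dim_\mu V_\lambda=\prod_{\alpha>0}
\frac{1-\mu^{2(\lambda+\varrho,\alpha)}}{1-\mu^{2(\varrho,\alpha)}}.\eqno(2.2)$$
The right hand side is at least $1$ and converges as $\lambda\to\infty$. It is
bounded uniformly for $\mu$ in compact subsets of $(0,1)$.

For $J\subset I$, let $L_J\supset T$ be the quantum Levi subgroup with simple
roots $\alpha_i$, $i\in J$, and let ${\cal I}_J\subset\OO$ be the kernel of the
restriction to $L_J$. We write $L_i$ for $L_{\{i\}}$. If $(\omega,\alpha_i)=0$
for all $i\in J$, then $x_\omega$ restricts to a central unitary on $L_J$. We let
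$\OO$ act on itself by $y\rhd g=y_{(1)}g\kappa(y_{(2)})$.

Let $\pi_i$ be the standard representation on $\ell^2({\mathbb N})$ of the $i$-th
quantum $SU(2)$ subgroup, regarded as a representation of $\OO$. The counit
factors continuously through $\pi_i$. By Soibelman's theorem \cite{So}, every
irreducible $^*$--representation of $\OO$ has the form
$\pi_{i_1}\otimes\dots\otimes\pi_{i_l}\otimes t$ with $t\in T$.\medskip

\noindent{\bf 2.1 Lemma} {\sl Let $\varpi$ be a $^*$--representation of $\OO$.
\begin{description}
\item{\rm a)} Suppose that, for each $i\notin J$, $\varpi$ annihilates a matrix
coefficient which $\pi_i$ does not annihilate. Then $\varpi({\cal I}_J)=0$.
\item{\rm b)} If $\|\varpi(x_\omega)^*\zeta\|=\|\zeta\|$, then
$\varpi({\cal I}_J)\zeta=0$ for $J=\{i:(\omega,\alpha_i)=0\}$.
\item{\rm c)} The closed quantum subgroups of $G_\mu$ containing $T$ are the
$L_J$.
\end{description}}

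\noindent{\bf Proof} a) Suppose that
$\pi_{i_1}\otimes\dots\otimes\pi_{i_l}\otimes t$ is weakly contained in $\varpi$.
Applying the counit to the other factors, we see that each $\pi_{i_m}\otimes t$
is weakly contained in $\varpi$. Hence all the $i_m$ lie in $J$, and the
representation vanishes on ${\cal I}_J$.

b) For each representation $W$, one of the two braidings is an invertible
intertwiner $W\otimes V_\omega\to V_\omega\otimes W$ mapping $H_W\otimes v_0$
onto $v_0\otimes H_W$. The inverse of its adjoint maps $H_W\otimes v_0^\perp$
onto $v_0^\perp\otimes H_W$. It follows that the right ideal
$\sum_{k\neq0}u_{0k}\OO$ is two--sided. Therefore the common kernel of the
operators $\varpi(u_{0k})^*$, $k\neq0$, is an invariant subspace, on which these
$u_{0k}$ vanish. It contains $\zeta$, since $\sum_ku_{0k}u_{0k}^*=1$. Now apply
a) to this subspace, with $v_k$ of weight $\omega-\alpha_i$.

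c) Let ${\cal I}$ be the ideal of such a subgroup, and set
$J=\{i:\pi_i({\cal I})=0\}$. The representations vanishing on ${\cal I}$ are
closed under tensor products and include $T$. As in a), the irreducible ones are
therefore those with all $i_m\in J$. So ${\cal I}={\cal I}_J$.\medskip

The next lemma is close to estimates used in the computation of the Poisson
boundary \cite{INT}, \cite{T2}. For $\omega$ and $\beta-\omega$ in $P_+$, let
$p_\omega$ be the projection of $\overline V_\omega$ onto its lowest weight line.
Let $P_{\beta,\omega}$ be the projection of $V_\beta\otimes\overline V_\omega$
onto its component $V_{\beta-\omega}$, which has multiplicity one. Set
$$\ell(\lambda)=\sum_kw_k\,{\rm ht}(\lambda-\gamma_k),$$
where the sum is over a basis of $V_\lambda$ and ${\rm ht}$ denotes the
height.\medskip

\noindent{\bf 2.2 Lemma} {\sl The function $\ell$ is bounded, and
\begin{description}
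\item{\rm a)} $0\leq1-h(x_\lambda\rhd x_\nu x_\nu^*)
\leq\ell(\lambda+\nu)-\ell(\lambda)$;
\item{\rm b)} $h(x_\lambda\rhd g)\to\epsilon(g)$ as $\lambda\to\infty$, for
$g\in\OO(G_\mu/T)$;
\item{\rm c)} $\tr_{V_\beta\otimes\overline V_\omega}
((1\otimes p_\omega)(1-P_{\beta,\omega}))\to0$ as $\beta\to\infty$.
\end{description}}

\noindent{\bf Proof} If ${\rm ht}(\lambda-\gamma_k)=n$ then $w_k\leq\mu^{2n}$.
The number of such $k$ is bounded by a polynomial in $n$ independent of
$\lambda$. So $\ell$ is bounded.

Let $s:V_{\lambda'}\to V_\lambda\otimes V$ be an isometric intertwiner. The
formula for the quantum trace in terms of $h$ gives
$\tr_{V_{\lambda'}}(s^*(X\otimes1)s)=\tr_{V_\lambda}(X)$. Take $V=V_\nu$ and
$\lambda'=\lambda+\nu$. Since weights add, $\ell(\lambda+\nu)-\ell(\lambda)$ is
the mean value, in the state $\tr(s^*\cdot s)$, of the depth of the second factor
below $\nu$. On the other hand, $h(x_\lambda\rhd x_\nu x_\nu^*)$ is the value of
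this state on the projection onto $H_{V_\lambda}\otimes v_0$. This proves a).

In particular $\ell$ is increasing, and so it converges as $\lambda\to\infty$. By
a), every cluster point of the states in b) takes the value $1$ at
$x_\varrho x_\varrho^*$. It then vanishes on ${\cal I}_\emptyset$ by Lemma 2.1
b), and b) follows.

Finally take $V=\overline V_\omega$, $\lambda=\beta$ and $\lambda'=\beta-\omega$.
The same argument gives
$$\tr(P_{\beta,\omega}(1\otimes(1-p_\omega)))\leq
\ell(\beta)-\ell(\beta-\omega)\to0.$$
By $(2.2)$, $\tr(P_{\beta,\omega})$ tends to
$\mu^{(2\varrho,\omega)}/\dim_\mu V_\omega=\tr(p_\omega)$. This proves
c).\medskip

Set $\Gamma_i=\{\omega\in P_+:(\omega,\alpha_i)=0\}$. This is a directed set for
the order $\lambda\leq\lambda+\nu$. For $c,g\in\OO$ define, using the
coefficients of $V_\lambda$,
$$y_\lambda=y_\lambda(c,g)=\sum_{k,l}h(cu_{0k}gu_{0l}^*)u_{kl}.$$

\noindent{\bf 2.3 Lemma} {\sl The elements $y_\lambda$ are uniformly bounded. For
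$\omega\in\Gamma_i$, $\|y_{\lambda+\omega}-y_\lambda x_\omega\|\to0$ along
$\lambda\in\Gamma_i$.}\medskip

\noindent{\bf Proof} Choose $c'\in\OO$ with $h(ct)=h(tc')$ for all $t$. Let $\Xi$
be the bounded operator $t\mapsto gtc'$ on $L^2(\OO,h)$. Let $\xi$ be the map
$v_k\mapsto u_{0k}^*\in L^2(\OO,h)$, whose Hilbert--Schmidt norm is $1$. Then
$y_\lambda=\sum(\xi^*\Xi\xi)_{kl}u_{kl}$. The norm of $\sum X_{kl}u_{kl}$ is at
most the trace norm of $X$, so $\|y_\lambda\|\leq\|\Xi\|$.

We may compute $y_{\lambda+\nu}$ in $V_\lambda\otimes V_\nu$, using the vector
$v_0\otimes v_0$. Restricting $\xi$ to $H_{V_\lambda}\otimes v_0$ changes it by
an operator of squared Hilbert--Schmidt norm $1-h(x_\lambda\rhd x_\nu x_\nu^*)$.
Hence
$$\|y_{\lambda+\nu}(c,g)-y_\lambda(c,x_\nu gx_\nu^*)x_\nu\|\leq
2\|\Xi\|\,\delta_\lambda$$
for $\lambda,\nu\in\Gamma_i$, where
$\delta_\lambda^2=\sup_{\Gamma_i}\ell-\ell(\lambda)\to0$. Setting
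$a=x_\omega gx_\omega^*-g\in{\cal I}_{\{i\}}$, we get
$$\|y_{\lambda+\nu+\omega}-y_{\lambda+\nu}x_\omega\|\leq
\|y_\lambda(c,x_\nu ax_\nu^*)\|+4\|\Xi\|\,\delta_\lambda.$$
It remains to show that $ax_\nu^*\zeta\to0$ along $\nu\in\Gamma_i$ for every
$\zeta\in L^2(\OO,h)$, since the first term then tends to $0$ for fixed
$\lambda$. Now $\|x_\nu^*\zeta\|$ decreases with $\nu$. So every cluster point of
the vector functionals of the $x_\nu^*\zeta$ vanishes on
$1-x_{\omega'}x_{\omega'}^*$, where $\omega'=\varrho-\omega_i$. By Lemma 2.1 b)
it vanishes on $a^*a$.

\section{Invariant states on Yetter--Drinfeld algebras}

A {\sl Yetter--Drinfeld algebra} is a unital $^*$--algebra $B$ with a coaction
$\Delta_B(b)=b_{(-1)}\otimes b_{(0)}$ of $\OO$ and an $\OO$--module algebra
structure $\rhd$, such that $y\rhd b^*=(\kappa(y)^*\rhd b)^*$ and
$$\Delta_B(y\rhd b)=y_{(1)}b_{(-1)}\kappa(y_{(3)})\otimes y_{(2)}\rhd b_{(0)}.
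\eqno(3.1)$$
Each map $b\mapsto(u_{kl}\rhd b)_{k,l}$ is then a $^*$--homomorphism. The algebra
is {\sl braided commutative} if
$$ab=b_{(0)}(\kappa^{-1}(b_{(-1)})\rhd a).\eqno(3.2)$$
We write $B_W$ for the isotypic components of the coaction. Subalgebras will be
unital $^*$--subalgebras stable under $\Delta_B$ and $\rhd$.

We shall use the duality of Neshveyev and Yamashita \cite[Theorem 2.1]{NY}. Let
$F$ be a unitary tensor functor from $\Rep(G_\mu)$ to a tensor $C^*$--category,
whose unit $\iota$ may be reducible. There is a braided commutative
Yetter--Drinfeld algebra $B$, the regular part of a $C^*$--algebra, whose fixed
point algebra is $Z=(\iota,\iota)$, and such that
$$(FU,FV)=\{\eta\in B(H_U,H_V)\otimes B:\
(\id\otimes\Delta_B)(\eta)=V_{12}\eta_{13}U_{12}^*\}.$$
The entries of these arrows span $B$. The arrow $\eta\otimes1_W$ is the
amplification of $\eta$, and $1_W\otimes\eta$ is the matrix $(u_{kl}\rhd\eta)$
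formed with the coefficients of $W$. Tensor subcategories containing the image of
$F$ give subalgebras of $B$. The forgetful functor gives $B=\OO$, an operator $X$
corresponding to $V(X\otimes1)U^*$. The subalgebras of $\OO$ are the
$\OO(G_\mu/L)$ with $L$ a closed quantum subgroup \cite[Sect.~3]{NY}, \cite{T2}.

States on $B$ are understood to extend to its $C^*$--completion. For a state $m$
on $Z$, let $\overline m=m\circ(h\otimes\id)\Delta_B$ be its $G_\mu$--invariant
extension. The {\sl right} and {\sl left traces} of $\eta\in(FV,FV)$ are the
elements $\overline R^*(\eta\otimes1)\overline R$ and $R^*(1\otimes\eta)R$ of
$Z$, divided by $\dim_\mu V$. Here $R,\overline R$ is the image of a standard
solution of the conjugate equations \cite{LR}. The right trace equals
$(\tr_V\otimes\id)(\eta)$. For $z\in Z$, let $M_Vz$ be the right trace of
$1_V\otimes z$.

We call $m$ {\sl stationary} if $mM_V=m$ for all $V$. We call a state $\varphi$
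on $B$ {\sl Borel invariant} if it is $T$--invariant and
$\varphi(y\rhd b)=\epsilon(y)\varphi(b)$.\medskip

\noindent{\bf 3.1 Lemma} {\sl Let $m$ be a state on $Z$.
\begin{description}
\item{\rm a)} If $m$ is stationary, it extends to a Borel invariant state on $B$.
\item{\rm b)} $\overline m$ is Borel invariant if and only if $m$ takes the same
value on the left and right traces of every $\eta\in(FV,FV)$, for all $V$.
\end{description}}

\noindent{\bf Proof} The map ${\cal E}=\id\otimes\overline m$ sends $(FU,FV)$ to
$(U,V)$. It is a bimodule map over $\Rep(G_\mu)$ and commutes with tensoring on
the right.

a) Since $G_\mu$ is coamenable, the $\ell^\infty$--algebra of its dual has an
invariant mean \cite{T1}. Apply it to the bounded functional
$y\mapsto\overline m(y\rhd b)$. This gives an $\OO$--invariant state on $B$, and
by $(3.1)$ its average over $T$ is Borel invariant. For $V$ irreducible,
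${\cal E}(1_V\otimes z)$ is the scalar $m(M_Vz)=m(z)$, so this state extends $m$.

b) Borel invariance of $\overline m$ means that
${\cal E}(1\otimes\eta)=1\otimes{\cal E}(\eta)$ for all $\eta$. If this holds,
both values are equal to the trace of ${\cal E}(\eta)$. Conversely, let $\tau$
denote their common value, so that $\tau{\cal E}=\tau$. Let $\eta\in(FU,FV)$, and
let $t\in(W\otimes V,W\otimes U)$ have normalized left partial trace $t'$. Then
$$\tau(t\,{\cal E}(1\otimes\eta))=\tau(t(1\otimes\eta))=\tau(t'\eta)
=\tau(t'{\cal E}(\eta))=\tau(t(1\otimes{\cal E}(\eta))).$$
Since $t$ is arbitrary, ${\cal E}(1\otimes\eta)=1\otimes{\cal E}(\eta)$.\medskip

Fix a Borel invariant state $\varphi$, with GNS triple $({\cal H},\pi,\Omega)$,
and set $Y=\pi(B)''$. The torus acts unitarily on ${\cal H}$, and
$\varpi(y)\pi(b)\Omega=\pi(y\rhd b)\Omega$ defines a $^*$--representation of
$\OO$. The formula $y\rhd a=\varpi(y_{(1)})a\varpi(\kappa(y_{(2)}))$ extends the
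action of $\OO$ normally to $Y$. By $(3.2)$, right multiplication by $b$ is the
bounded operator $\pi(b_{(0)})\varpi(\kappa^{-1}(b_{(-1)}))$. So $\Omega$ is
separating for $Y$. Let $Y_0$ be the von Neumann algebra of the elements of $Y$
invariant under $T$ and $\OO$. It is central in $Y$, again by $(3.2)$.

The algebraic tensor product $\OO\otimes Y$ is a Yetter--Drinfeld algebra, with
coaction $\Delta\otimes\id$ and action
$$y\rhd(g\otimes a)=y_{(1)}g\kappa(y_{(3)})\otimes y_{(2)}\rhd a.$$
The map $(\id\otimes\pi)\Delta_B:B\to\OO\otimes Y$ preserves all the structure.
Let $\overline B$ be the sum of the $\sigma$--weak closures of the images of the
$B_W$. By separate continuity, $\overline B$ is a braided commutative subalgebra.
We call a subalgebra $A\subset\overline B$ {\sl closed} if every $A_W$ is
$\sigma$--weakly closed.

On $\overline B$ we define
$$e=\epsilon\otimes\id,\qquad\Theta=\id\otimes(\Omega,\cdot\,\Omega),\qquad
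\varphi=\epsilon\Theta.$$
Both $e$ and $\Theta$ commute with $\rhd$, and $b=b_{(-1)}\otimes e(b_{(0)})$.
The map $\Theta$ commutes with the coactions and takes values in $\OO(G_\mu/T)$.
By Lemma 2.2 b),
$$\varphi(b)=\lim_{\lambda\to\infty}h\Theta(x_\lambda\rhd b).\eqno(3.3)$$
On $B$, the state $h\Theta$ is $\overline m$, where $m=\varphi|_Z$.

Let ${\cal H}^i$ be the space of vectors fixed by all $\varpi(x_\omega)$,
$\omega\in\Gamma_i$. It is annihilated by ${\cal I}_{\{i\}}$, by Lemma 2.1 b).
Since these $x_\omega$ are central modulo ${\cal I}_{\{i\}}$, it is invariant
under $\varpi$. The set $Y^i=\{a\in Y:a\Omega\in{\cal H}^i\}$ consists of the
fixed points of the unital completely positive maps $x_\omega\rhd\cdot\,$, which
preserve a faithful state. Hence $Y^i$ is a von Neumann algebra, stable under
$\rhd$. For a closed subalgebra $A$ we thus obtain a closed subalgebra
$A^i=A\cap(\OO\otimes Y^i)$.

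The following lemma corresponds to the contraction step of \cite{NZ}.\medskip

\noindent{\bf 3.2 Lemma} {\sl Let $A$ be a closed subalgebra. If
$\Theta(A^i)=\CC$, then $\varphi|_A$ is $L_i$--invariant.}\medskip

\noindent{\bf Proof} Let $\LIM$ be an invariant mean on the semigroup $\Gamma_i$,
and let $b=\sum_rg_r\otimes a_r\in A$. The elements $x_\lambda\rhd b$ are bounded
in norm. So the means $b^W=\LIM_\lambda(x_\lambda\rhd b)_W$ exist
$\sigma$--weakly in $A_W$. For $c\in\OO$,
$$(h(c\,\cdot)\otimes\id)(x_\lambda\rhd b)\,\Omega=
\sum_r\varpi(y_\lambda(c,g_r))a_r\Omega.$$
By Lemma 2.3, the operator $\overline y=\LIM_\lambda\varpi(y_\lambda(c,g_r))$
satisfies $\overline y\varpi(x_\omega)=\overline y$ for $\omega\in\Gamma_i$. So
it vanishes on $({\cal H}^i)^\perp$. It also leaves ${\cal H}^i$ invariant, and
hence its range lies in ${\cal H}^i$. Therefore $b^W\in A^i$.

By assumption, $\Theta(b^W)=0$ for every nontrivial $W$. Thus
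$$\LIM_\lambda h(c\,\Theta(x_\lambda\rhd b))=h(c)\psi(b),\quad\hbox{where}\quad
\psi(b)=\LIM_\lambda h\Theta(x_\lambda\rhd b).$$
For $\nu\in P_+$, the state $g\mapsto h(x_\nu\rhd g)$ has the form $h(c\,\cdot)$,
by the modular property of $h$. So
$\LIM_\lambda h\Theta(x_{\nu+\lambda}\rhd b)=\psi(b)$. Letting $\nu\to\infty$ and
using $(3.3)$, we get $\varphi(b)=\psi(b)$. Finally, for $\lambda\in\Gamma_i$ the
map $x_\lambda\rhd\cdot$ commutes with the action of $L_i$, by $(3.1)$. So $\psi$
is $L_i$--invariant.\medskip

For a subalgebra $A\subset\overline B$, let ${\cal H}_A$ be the closure of
$e(A)\Omega$. It is invariant under $T$ and $\varpi$.\medskip

\noindent{\bf 3.3 Lemma} {\sl Suppose that $\varphi|_A$ is $L_j$--invariant and
that $\varpi(x_{\omega_j})$ is unitary on ${\cal H}_A$. Then all the weights of
${\cal H}_A$ are orthogonal to $\alpha_j$. Moreover, if $v_1\in V_{\omega_j}$ has
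weight $\omega_j-\alpha_j$, then $\varpi(u_{11})=\varpi(x_{\omega_j})$ on
${\cal H}_A$.}\medskip

\noindent{\bf Proof} The kernel of $e$ in $A$ is
${\cal N}=\{b:\varphi(b^*b)=0\}$. Since $\varphi|_A$ is $L_j$--invariant,
${\cal N}$ is stable under $L_j$. Unitarity of $x_{\omega_j}=u_{00}$ gives
$u_{01}\rhd A\subset{\cal N}$. Rewrite $(3.1)$ as
$$\Delta_B(y_{(1)}\rhd b)(y_{(2)}\otimes1)=
y_{(1)}b_{(-1)}\otimes y_{(2)}\rhd b_{(0)}.$$
Take $y=u_{01}$ and pair the first factor with $E_j$. Writing
$b\cdot X=X(b_{(-1)})b_{(0)}$ and $E_jv_1=cv_0$, where $c\neq0$, we obtain
$$(u_{01}\rhd b)\cdot E_j+c\,(u_{00}\rhd b)\cdot K_j=
c\,u_{11}\rhd b+\mu^{(\alpha_j,\omega_j)}u_{01}\rhd(b\cdot E_j).$$
The first and last terms lie in ${\cal N}$. So if $b$ has weight $\beta$ and
$\zeta=e(b)\Omega\neq0$, then
$$\varpi(u_{11})\zeta=\mu^{(\alpha_j,\beta)}\varpi(u_{00})\zeta.$$
As $u_{11}$ is a contraction, $(\alpha_j,\beta)\geq0$. The same argument applies
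to $b^*$, which has weight $-\beta$. Hence $(\alpha_j,\beta)=0$, and both claims
follow.\medskip

\noindent{\bf 3.4 Proposition} {\sl If $\varphi$ is not $G_\mu$--invariant, there
are a proper subset $J\subset I$ and a nonzero projection $z\in Y_0$ such that
$\OO(G_\mu/L_J)\otimes z\subset\overline B$. For $j\notin J$, the operator
$\varpi(x_{\omega_j})$ is then unitary on $z{\cal H}$.}\medskip

\noindent{\bf Proof} We first find a closed subalgebra $A$ such that
$\Theta(A)\neq\CC$ and $\varpi|_{{\cal H}_A}$ factors through the functions on a
finite subgroup of $T$.

Choose $i$ such that $\varphi$ is not $L_i$--invariant, and let $j$ be a
neighbour of $i$ in the Dynkin diagram. By Lemma 3.2,
$\Theta(\overline B^i)\neq\CC$. If $\varphi$ is not $L_j$--invariant on
$\overline B^i$, take $A=(\overline B^i)^j$. Then $\Theta(A)\neq\CC$ by the same
lemma. All the $x_\omega$ act as the identity on ${\cal H}_A$, so $\OO$ acts
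there by the counit, by Lemma 2.1 b).

Otherwise take $A=\overline B^i$. On ${\cal H}_A$ we have $x_{\omega_k}=1$ for
$k\neq i$. By Lemma 3.3, the coefficient $u_{11}$ of $V_{\omega_j}$ also acts as
$1$. So $u_{12}$ acts as $0$, where $v_2$ has weight $\omega_j-\alpha_j-\alpha_i$.
Since $\pi_i(u_{12})\neq0$, Lemma 2.1 a) shows that $\varpi|_{{\cal H}_A}$
factors through $C(T)$. Its support lies in the common kernel of the characters
$\omega_k$, $k\neq i$, and $\omega_j-\alpha_j$, which is finite.

We next extract from $A$ elements of $\OO\otimes Y_0$. The two braidings of
$\Rep(G_\mu)$ give every $\OO$--comodule two further module structures
$\rhd_\pm$ satisfying $(3.1)$. By triangularity of the $R$--matrix,
$u_{kk}^*\rhd_\pm b=\mu^{\pm(\beta,\gamma_k)}b$ for $b$ of weight $\beta$. For
each $V$ define a map on $A$ by
$$C_V^\pm(b)=\sum_{k,l}w_k\,u_{kl}\rhd(u_{kl}^*\rhd_\pm b).$$
Applying $(3.1)$ twice, and then $(2.1)$ and unitarity, shows that $C_V^\pm$
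commutes with the coaction.

Let ${\cal H}_{\beta,t}$ be the subspace of ${\cal H}_A$ of weight $\beta$ on
which $\OO$ acts by evaluation at $t\in T$. For fixed $W$, the space
$e(A_W)\Omega$ lies in a finite sum of such subspaces. The $u_{kl}$ with
$k\neq l$ vanish on $T$. Hence $(C_V^\pm b)\Omega=(\id\otimes D_V^\pm)(b\Omega)$
in $\OO\otimes{\cal H}_A$, where $D_V^\pm$ acts on ${\cal H}_{\beta,t}$ as the
scalar
$$\sum_kw_k\,\gamma_k(t)\mu^{\pm(\beta,\gamma_k)}=
\chi_V(t\mu^{-2\varrho\pm\beta})/\chi_V(\mu^{-2\varrho}).$$
Here $\chi_V$ is the classical character. Characters separate the Weyl group
orbits in the complex torus. So these scalars are all equal to $1$ only if $t=1$
and $|2\varrho\pm\beta|=|2\varrho|$, that is, only if $(\beta,t)=(0,1)$.
Therefore a suitable polynomial in the $C_V^\pm$ acts on $A_W$ by projecting the
second factor onto ${\cal H}_{0,1}$. It maps $A_W$ into $\OO\otimes Y_0$ and does
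not change the value of $\Theta$. Consequently the closed subalgebra
$$A_0=\overline B\cap(\OO\otimes Y_0)\subset\OO(G_\mu/T)\otimes Y_0$$
satisfies $\Theta(A_0)\neq\CC$.

Let $Y_1=\{a:1\otimes a\in A_0\}$, an abelian von Neumann algebra. For $b\in A_0$,
Lemma 2.2 b) gives $e(b)=\lim_\lambda(h\otimes\id)(x_\lambda\rhd b)\in Y_1$. So
each $(A_0)_W$ is a $\sigma$--weakly closed submodule of the free $Y_1$--module
$\OO(G_\mu/T)_W\otimes Y_1$. It is thus the range of a projection matrix $Q_W$
over $Y_1$. For a character $\chi$ of $Y_1$, $(\id\otimes\chi)(A_0)$ is a
subalgebra of $\OO(G_\mu/T)$. By Lemma 2.1 c) it equals $\OO(G_\mu/L_{J(\chi)})$
for some subset $J(\chi)$. Its isotypic components are the ranges of the
$\chi(Q_W)$, so $J(\chi)$ is locally constant. It takes some value $J\neq I$, and
we let $z$ be the characteristic function of $\{\chi:J(\chi)=J\}$.

Finally let $j\notin J$ and $g=x_{\omega_j}x_{\omega_j}^*\in\OO(G_\mu/L_J)$. Then
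$\kappa^{-1}(g)=g$. Applying $e$ to $(3.2)$ with $b=g\otimes z$ gives
$\varpi(g)=1$ on $z{\cal H}$. The last claim now follows from Lemma 2.1 b).

\section{The first reducible representations}

\noindent{\bf 4.1 Definition} A {\sl quotient} of $\Rep(G_\mu)$ is a tensor
$C^*$--category $\TT$ with subobjects, direct sums and $(\iota,\iota)=\CC$,
together with a unitary tensor functor $F:\Rep(G_\mu)\to\TT$, such that every
object is contained in some $FV$, and $\dim FV=\dim_\mu V$ for all $V$. Here
$\dim$ is the intrinsic dimension of \cite{LR}. The quotient is {\sl proper} if
$F$ is not full. Its global dimension is
$\Dim\TT=\sum_{X\in\Irr\TT}(\dim X)^2\in[1,\infty]$.\medskip

Such a functor preserves standard solutions, and hence traces. We write $\tr$ for
the normalized traces of $\TT$ and $\|\cdot\|_2$ for the associated norms. For a
proper quotient set
$$r(F)=\tfrac12\min\{|\lambda|:\ \lambda\neq0,\ (\iota,FV_\lambda)\neq0\}.$$
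The components $V_\lambda$ of $\overline V_\gamma\otimes V_{\gamma'}$ satisfy
$|\lambda|\leq|\gamma|+|\gamma'|$. By Frobenius reciprocity, the objects
$FV_\gamma$ with $|\gamma|<r(F)$ are therefore irreducible and pairwise
inequivalent.

A weight realizing the minimum may lie on a wall. The use of the Euclidean norm
allows us to move away from the wall at a negligible cost.\medskip

\noindent{\bf 4.2 Lemma} {\sl Let $(\TT_k,F_k)$ be proper quotients of
$\Rep(G_{\mu_k})$, with $\mu_k\to\mu\in(0,1)$ and $r_k=r(F_k)\to\infty$. After
passing to a subsequence, there are weights $\nu_k\to\infty$ and an integer
$n\geq1$ such that
\begin{description}
\item{\rm a)} $F_kV_{\nu_k}$ is reducible;
\item{\rm b)} $F_kV_{\nu_k-n\omega_j}$ is irreducible for every $j\in I$;
\item{\rm c)} $(\dim_{\mu_k}V_{\nu_k})^2/\Dim\TT_k\to0$.
\end{description}}

\noindent{\bf Proof} Let $\lambda_k$ realize the minimum defining $r_k$. We may
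assume that the coordinates of $\lambda_k$ are constant on a proper subset $J$ of
$I$, and tend to infinity with constant parity outside $J$. Write
$\lambda_k=2a_k+b$, where $b\neq0$ is a fixed dominant weight and $a_k$ is a
combination of the $\omega_i$, $i\notin J$.

Let $\sigma$ be the sum of the positive roots of $L_J$, and set
$\gamma_k=a_k+N_k\sigma$. The coordinates of $\gamma_k$ in $J$ are equal to
$2N_k$, and $\sigma$ is orthogonal to $a_k$. So if the integers $N_k$ tend to
infinity slowly enough, then
$$\gamma_k\to\infty,\qquad|\gamma_k|=|a_k|+o(1)=r_k+O(1).$$

We claim that $V_{\lambda_k}\subset V_{\gamma_k}\otimes V_{\gamma_k+b}$. Let
$V^J_\gamma\subset V_\gamma$ be the $L_J$--module generated by the highest weight
vector. Then $V^J_{a_k}$ is one--dimensional and $V^J_{N_k\sigma}$ is
selfconjugate. By Frobenius reciprocity,
$V^J_b\subset V^J_{N_k\sigma}\otimes V^J_{N_k\sigma+b}$. Hence
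$V^J_{\gamma_k}\otimes V^J_{\gamma_k+b}$ contains an $L_J$--highest vector of
weight $\lambda_k$. This vector is also annihilated by the $E_i$, $i\notin J$,
which proves the claim.

So there is a nonzero arrow from $F_k\overline V_{\gamma_k}$ to
$F_kV_{\gamma_k+b}$. These objects have different dimensions, by $(2.2)$, and so
one of them is reducible. Let $\nu_k$ be $\gamma_k$ or $\gamma_k+b$ accordingly.
This gives a).

Since $G$ is simple, there is $c>0$ with $(\nu,\omega_j)\geq c|\nu|$ for all
$\nu\in P_+$ and all $j$. Hence $|\nu_k-n\omega_j|\leq|\nu_k|-cn+o(1)$ for fixed
$n$. We can therefore choose $n$ such that $|\nu_k-n\omega_j|\leq r_k-1$ for all
$j$ and all large $k$. This gives b).

Since the rank is at least $2$, there is a weight $\tau\neq0$ orthogonal to
$\varrho$. Fix $j$ and set $\nu_k'=\nu_k-n\omega_j$. For each $k$, choose the
sign of $\tau$ so that $(\nu_k',\tau)\leq0$. Given $M$, for large $k$ the weights
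$\nu_k'+l\tau$, $1\leq l\leq M$, are dominant and have norm less than $r_k$. They
give $M$ inequivalent irreducible objects of $\TT_k$. By $(2.2)$, each has
dimension at least $c'\dim_{\mu_k}V_{\nu_k}$, with $c'>0$ independent of $k$ and
$M$. This gives c).\medskip

The point of the next inequality is that its constant does not depend on $\beta$,
$\nu$ or $\TT$.\medskip

\noindent{\bf 4.3 Lemma} {\sl Let $(\TT,F)$ be a quotient, and let
$\omega,\beta-\omega,\nu-\beta\in P_+$. Suppose that $FV_\nu$ is reducible and
that $FV_{\nu-\omega}$ is irreducible. Let $(\eta_X)$ be a natural endomorphism
of the functor $X\mapsto X\otimes F\overline V_\omega$ on $\TT$. Then, for every
nonzero object $W$,
$$\|\eta_{W\otimes FV_\nu}\|_2\leq
C\,\|\eta_{W\otimes FV_{\nu-\beta}\otimes FV_\beta}\,
(1-1\otimes P_{\beta,\omega})\|_2.$$
The constant $C$ depends only on $\omega$ and on a compact subset of $(0,1)$
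containing $\mu$.}\medskip

\noindent{\bf Proof} We omit $F$ from the notation and set
$c=(\dim V_\omega)^{-2}$. Let $X$ be an irreducible subobject of
$V_\nu\subset V_{\nu-\omega}\otimes V_\omega$. Since $V_{\nu-\omega}$ is
irreducible in $\TT$, it is contained in $X\otimes\overline V_\omega$. So
$\dim X\geq c\dim V_\nu$. Choose a projection $e\neq0,1$ in the endomorphism
algebra of $V_\nu$ in $\TT$, and set $f=e-\tr(e)$. Then $\tr(f)=0$ and
$c\leq|f|\leq1$.

Let $s:V_\nu\to V_{\nu-\beta}\otimes V_\beta$ be an isometry in $\Rep(G_\mu)$.
On $W\otimes V_{\nu-\beta}\otimes V_\beta\otimes\overline V_\omega$ consider the
arrows
$$\tilde f=1\otimes sfs^*\otimes1,\qquad P=1\otimes P_{\beta,\omega},\qquad
\eta=\eta_{W\otimes V_{\nu-\beta}\otimes V_\beta}.$$
We claim that $P\tilde fP=0$. In the dominance order, the highest weights of
$V_{\nu-\beta}\otimes V_{\beta-\omega}$ are at most $\nu-\omega$, while those of
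$V_\nu\otimes\overline V_\omega$ are at least $\nu-\omega$. So the range of
$(s^*\otimes1)(1\otimes P_{\beta,\omega})$ lies in that of $P_{\nu,\omega}$. Now
$P_{\nu,\omega}(f\otimes1)P_{\nu,\omega}$ is a multiple of $P_{\nu,\omega}$,
because $V_{\nu-\omega}$ is irreducible in $\TT$. Its trace is zero, because the
right partial trace of $P_{\nu,\omega}$ is a scalar and $\tr(f)=0$. This proves
the claim.

By naturality $\eta$ commutes with $\tilde f$. Hence
$$\tilde f\eta=\tilde f\eta(1-P)+\eta(1-P)\tilde fP,$$
and so $\|\tilde f\eta\|_2\leq2\|\eta(1-P)\|_2$. On the other hand, naturality
also gives
$$\|\tilde f\eta\|_2^2\geq c^2\,\tr(ss^*)\,\|\eta_{W\otimes V_\nu}\|_2^2.$$
Finally $\tr(ss^*)=\dim V_\nu/(\dim V_{\nu-\beta}\dim V_\beta)$ is bounded below,
by $(2.2)$.

\section{A uniform bound for the proper quotients}

We recall some facts on property (T). Popa and Vaes \cite{PV} single out a class
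of functions on the irreducible objects of a tensor $C^*$--category with
conjugates, the {\sl cp--multipliers}. They are defined by complete positivity of
certain maps on the finite dimensional spaces $(U\otimes V,U\otimes V)$. The class
is closed under products and pointwise limits. By \cite{GJ}, the cp--multipliers
are the functions $V\mapsto(\xi,[V]\xi)/\dim V$ arising from those
representations of the fusion algebra which are the weight zero parts of
$^*$--representations of the tube algebra. Arano \cite{Ar} proved that, in rank at
least $2$, $\Rep(G_\mu)$ has property (T): every sequence of cp--multipliers
converging to $1$ pointwise converges uniformly (see \cite[Prop.~6.3]{PV} for this
formulation).

We shall also let $\mu$ vary. Each $V_\lambda$ can be realized on a fixed Hilbert
space, with generators depending continuously on $\mu$ \cite{NT2}. The intertwiner
spaces between direct sums of tensor products of the $V_\lambda$ have constant
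dimension, and so they too vary continuously. In particular, if $\mu_k\to\mu$, a
pointwise limit of cp--multipliers of $\Rep(G_{\mu_k})$ is a cp--multiplier of
$\Rep(G_\mu)$.

Set $U=\bigoplus_iV_{\omega_i}$. For a quotient $(\TT,F)$ and $X,X'\in\Irr\TT$,
set
$$a(X,X')=\frac{\dim_\CC(X',X\otimes FU)}{\dim_\mu U},\qquad
p(X,X')=a(X,X')\frac{\dim X'}{\dim X}.$$
Then $a$ is a symmetric matrix, of norm at most $1$ on $\ell^2(\Irr\TT)$, and $p$
is an irreducible stochastic matrix. The proof of the next lemma follows a
familiar argument for groups, cf.\ \cite{Sh}.\medskip

\noindent{\bf 5.1 Lemma} {\sl For $\mu$ in a compact subset of $(0,1)$ there is
$c_0>0$ such that, for every quotient, the spectrum of $a$ does not meet
$(1-c_0,1)$. The fixed space of $a$ is spanned by the function $\dim$ if
$\Irr\TT$ is finite, and is zero otherwise.}\medskip

\noindent{\bf Proof} Since $F$ preserves standard solutions, it induces a
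$^*$--homomorphism from the tube algebra of $\Rep(G_\mu)$ to the annular algebra
of $\TT$ with weights the objects $FV$. The GNS representation of the canonical
trace of the latter algebra has as its weight zero part the regular
representation on $\ell^2(\Irr\TT)$ \cite{GJ}. So the vectors of
$\ell^2(\Irr\TT)$ define cp--multipliers of $\Rep(G_\mu)$.

Suppose that $1-c_k$ lies in the spectrum for a quotient of $\Rep(G_{\mu_k})$,
where $0<c_k\to0$ and $\mu_k\to\mu\in(0,1)$. Real approximate eigenvectors yield
cp--multipliers $\psi_k$ with values in $[-1,1]$. The average of $\psi_k$ over
the components of $U^{\otimes n}$, weighted by dimension, is $(1-c_k)^n$. The
corresponding averages of the nonnegative functions $(1-\psi_k)/c_k$ tend to $n$.
Every irreducible occurs in some $U^{\otimes n}$, so a subsequence of these
functions converges pointwise to an unbounded function $L$. For $t>0$,
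$e^{-tL}=\lim_k\psi_k^{\lfloor t/c_k\rfloor}$ is a cp--multiplier of
$\Rep(G_\mu)$. As $t\to0$ it converges to $1$ pointwise but not uniformly. This
contradicts property (T).

If $a\xi=\xi$, then $\xi/\dim$ is $p$--harmonic and vanishes at infinity. By the
maximum principle it is constant.\medskip

\noindent{\bf 5.2 Theorem} {\sl There is a constant $C(G,\mu)$, bounded on
compact subsets of $(0,1)$, such that every proper quotient $\TT$ of
$\Rep(G_\mu)$ satisfies $\Dim\TT\leq C(G,\mu)$.}\medskip

\noindent{\bf Proof} Otherwise there are proper quotients $(\TT_k,F_k)$ of
$\Rep(G_{\mu_k})$ with $\mu_k\to\mu\in(0,1)$ and $\Dim\TT_k\to\infty$, the value
$\infty$ being allowed. After passing to a subsequence we are in one of two
cases.
\begin{description}
\item{\rm (A)} There is $\lambda\neq0$ with $(\iota,F_kV_\lambda)\neq0$ for all
$k$. We then set $\nu_k=0$.
\item{\rm (B)} $r(F_k)\to\infty$. We then take $\nu_k$ and $n$ as in Lemma 4.2.
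\end{description}
In both cases $(\dim_{\mu_k}V_{\nu_k})^2/\Dim\TT_k\to0$. Limits in $k$ will be
taken along a free ultrafilter.\smallskip

{\it The limit category.} Consider bounded sequences $\eta=(\eta^k)$, where
$\eta^k$ is a natural transformation
$$\eta^k_X:X\otimes F_kV\to X\otimes F_kV',\qquad X\in\TT_k.$$
Identify two sequences when the norm of their difference tends to $0$. These are
the arrows from $V$ to $V'$ of a tensor $C^*$--category, with
$(\eta\otimes1_W)^k_X=\eta^k_X\otimes1$ and
$(1_W\otimes\eta)^k_X=\eta^k_{X\otimes F_kW}$. By continuity in $\mu$, this
category receives a unitary tensor functor from $\Rep(G_\mu)$. Let $B$ be its
Yetter--Drinfeld algebra. Then $Z$ is the ultraproduct of the algebras
$\ell^\infty(\Irr\TT_k)$.\smallskip

{\it A stationary state.} For a representation $W$, let $m_k[W]$ be the
probability measure $z\mapsto\tr(z_{F_kW})$ on $\Irr\TT_k$. It depends only on
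the equivalence class of $W$, and $m_k[W]M_V=m_k[W\otimes V]$. Enumerate the
irreducibles as $W_1,W_2,\dots$, and let ${\cal W}_l$ be the family of the
representations $W_1^{\otimes j_1}\otimes\dots\otimes W_l^{\otimes j_l}$ with
$0\leq j_1,\dots,j_l<l$. Let $m_k$ be the average of $m_k[W\otimes V_{\nu_k}]$
over $W\in{\cal W}_{l_k}$. We let $l_k\to\infty$ so slowly that
$$\frac1{\Dim\TT_k}\sum_{m_k(X)\neq0}(\dim X)^2\leq
\frac{(\dim_{\mu_k}V_{\nu_k})^2}{\Dim\TT_k}
\sum_{W\in{\cal W}_{l_k}}(\dim_{\mu_k}W)^2\to0.\eqno(5.1)$$
The fusion rules of $G$ are commutative, so $\|m_kM_{W_i}-m_k\|\leq2/l_k$ for
$i\leq l_k$. Hence $m=\lim_km_k$ is stationary. By Lemma 3.1 a) it has a Borel
invariant extension $\varphi$.\smallskip

{\it The state $\varphi$ is not $G_\mu$--invariant.} Suppose that
$\varphi=\overline m$. Let $f_k(X,X')$ be the sign of
$m_k(X)p(X,X')-m_k(X')p(X',X)$. Let $\eta^k_X$ act as $f_k(X,X')$ on the isotypic
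component of type $X'$ of $X\otimes F_kU$. Since $F_k$ preserves standard
solutions, the right and left traces of $\eta^k$ are the functions
$$X\mapsto\sum_{X'}p(X,X')f_k(X,X'),\qquad X\mapsto\sum_{X'}p(X,X')f_k(X',X).$$
Lemma 3.1 b) then gives
$$\sum_{X,X'}|m_k(X)p(X,X')-m_k(X')p(X',X)|\to0.$$
For the unit vectors $\xi_k=m_k^{1/2}$ it follows that
$$(\xi_k,a\xi_k)=\sum_{X,X'}
\big(m_k(X)p(X,X')\,m_k(X')p(X',X)\big)^{1/2}\to1.$$
By Lemma 5.1, the norm of the projection of $\xi_k$ onto the fixed space of $a$
tends to $1$. But by the same lemma, the Cauchy--Schwarz inequality and $(5.1)$,
it tends to $0$. This is a contradiction.

We may therefore apply Proposition 3.4. Let $J$ and $z$ be as given there, and fix
$j\notin J$.\smallskip

{\it Case} (A). Replace $\varphi$ by the Borel invariant state defined by the
vector $z\Omega$. Then $\varpi(x_{\omega_j})$ is unitary. The arrows of the form
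$\eta^k_X=1_X\otimes t_k$, with $t_k$ an arrow of $\TT_k$, form a tensor
subcategory. Its unit is irreducible, and its left and right traces agree. Let
$B_0\subset B$ be the corresponding subalgebra.

The unique $G_\mu$--invariant state of $B_0$ is faithful, and it is Borel
invariant by Lemma 3.1 b). By $(3.3)$ it coincides with $\varphi|_{B_0}$. Lemma
3.3, applied to the image of $B_0$ in $\overline B$, shows that all the weights of
$B_0$ are orthogonal to $\alpha_j$. These weights form a set invariant under the
Weyl group, so they are all zero. But $B_0$ has a nonzero isotypic component of
type $V_\lambda$. This is a contradiction.\smallskip

{\it Case} (B). Set $\omega=n\omega_j$ and fix $\beta\in\omega+P_+$. Define a
state $m^\beta$ on $Z$ in the same way as $m$, with $\nu_k-\beta$ in place of
$\nu_k$. This makes sense because $\nu_k\to\infty$. The projection of
$V_{\nu_k}\otimes\overline V_\beta$ onto $V_{\nu_k-\beta}$ has trace at least
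$(\dim_{\mu_k}V_\beta)^{-2}$. By stationarity,
$$m^\beta\leq(\dim_\mu V_\beta)^2\,m.\eqno(5.2)$$
For a state $m'$ on $Z$, write $\|\eta\|_{m'}^2=m'((\tr\otimes\id)(\eta^*\eta))$.
Apply Lemma 4.3 with $\nu=\nu_k$, square, average over $W\in{\cal W}_{l_k}$, and
pass to the limit. For every endomorphism $\eta$ of $\overline V_\omega$ in the
limit category we obtain
$$\|\eta\|_m\leq
C\,\|(1_{V_\beta}\otimes\eta)(1-P_{\beta,\omega})\|_{m^\beta},\eqno(5.3)$$
with $C$ independent of $\beta$.

By $(5.2)$, $m^\beta$ defines a normal state on $\pi(Z)''$, which is the fixed
point algebra of $\overline B$. So both sides of $(5.3)$ make sense for arrows
with entries in $\overline B$, and they are $\sigma$--strongly continuous in
$\eta$. The arrows with entries in $B$ have dense image among those, as one sees
by averaging approximants over $G_\mu$. Hence $(5.3)$ holds for arrows with
entries in $\overline B$.

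The projection $p_\omega$ commutes with $L_J$. So, by Proposition 3.4,
$$\eta=\overline V_\omega(p_\omega\otimes1)\overline V_\omega^{\,*}\otimes z$$
is an arrow with entries in $\overline B$. Since $z$ is $\OO$--invariant, both
sides of $(5.3)$ can be computed on Hilbert spaces, using $(2.1)$. We find
$$\tr(p_\omega)\,\|z\Omega\|^2\leq
C^2\,\tr((1\otimes p_\omega)(1-P_{\beta,\omega})).$$
The left hand side is positive and does not depend on $\beta$. By Lemma 2.2 c),
the right hand side tends to $0$ as $\beta\to\infty$. This contradiction
completes the proof.\medskip

Near $\mu=1$ we use two arithmetic facts. The dimension of an object of a unitary
fusion category is a cyclotomic integer \cite{ENO}, and by the Perron--Frobenius
theorem it is at least the modulus of each of its Galois conjugates. A real
cyclotomic integer which has this property and exceeds $2$ is at least
$(\sqrt7+\sqrt3)/2$ \cite{CMS}.\medskip

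\noindent{\bf 5.3 Corollary} {\sl If $\Rep(G_\mu)$ has a proper quotient, then
$\mu^2+\mu^{-2}$ is a cyclotomic integer not smaller than $(\sqrt7+\sqrt3)/2$.
For every $\mu_0>0$ there are, up to tensor equivalence of $\TT$, only finitely
many pairs $(\mu,\TT)$ such that $\mu_0\leq\mu<1$ and $\TT$ is a proper quotient
of $\Rep(G_\mu)$.}\medskip

\noindent{\bf Proof} Set $t=\mu^2$. A proper quotient is a fusion category by
Theorem 5.2, so all the numbers $\dim_\mu V$ are cyclotomic integers. Apply this
to the representations whose characters are those of the exterior powers of the
adjoint representation of $G$. The numbers $t^{(\varrho,\alpha)}$, where $\alpha$
runs over the weights of the adjoint representation, are then the roots of a
monic polynomial whose coefficients are cyclotomic integers. They generate the
group $t^{\mathbb Z}$. So $t$ is an algebraic unit, and every Galois automorphism
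fixing the roots of unity maps $t$ to $t^{\pm1}$. Hence $t+t^{-1}$ is a
cyclotomic integer.

Let $t'$ be a conjugate of $t$ with $|t'|\neq1$, and set
$s=\min(|t'|,|t'|^{-1})$. For $\lambda=2n\varrho$, $\dim_\mu V_\lambda$ is a
Laurent polynomial in $t$ with integer coefficients, symmetric under
$t\mapsto t^{-1}$. By $(2.2)$, its value at $t$ grows like $t^{-(\varrho,\lambda)}$
as $n\to\infty$, and the modulus of its value at $t'$ grows like
$s^{-(\varrho,\lambda)}$. So $s\geq t$. Thus no conjugate of $t+t^{-1}$ has
modulus larger than $t+t^{-1}$, and the first claim follows from \cite{CMS}.

The parameters in the second claim therefore lie in a compact subset of $(0,1)$,
and $\Dim\TT$ is bounded by Theorem 5.2. This leaves finitely many fusion rings.
By Ocneanu rigidity \cite{ENO}, each of them comes from finitely many fusion
categories. Finally, $\dim_\mu U$ is a bounded sum of dimensions of irreducible
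objects of $\TT$. So it takes finitely many values, and it determines $\mu$.

\section{A finite characterization of $\Rep(S_\mu U(d))$}

Let $\mu>0$ and $q=\mu^2$. Let $\rho$ be an object of a tensor $C^*$--category
with $(\iota,\iota)=\CC$, endowed with a Hecke $^*$--symmetry
$\varepsilon:H_n(q)\to(\rho^n,\rho^n)$. As in \cite{P}, let $g_1,g_2,\dots$ be
the generators of the Hecke algebra, $A_d$ the sum of the standard basis of
$H_d(q)$, and $d!_q$ the quantum factorial. The object $\rho$ is {\sl special with
dimension $d$} if there is $R\in(\iota,\rho^d)$ with
$$R^*R=d!_q,\qquad(R^*\otimes1_\rho)(1_\rho\otimes R)=(d-1)!_q(-\mu)^{d-1},$$
$$RR^*=\varepsilon(A_d),\qquad
\varepsilon(g_1\dots g_d)(R\otimes1_\rho)=-(-\mu)^{d-1}1_\rho\otimes R.$$

Let $\TT_\rho$ be the full subcategory of the tensor powers of $\rho$, completed
under subobjects and direct sums. By Theorem 6.2 of \cite{P} there is a faithful
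tensor $^*$--functor $F:\Rep(S_\mu U(d))\to\TT_\rho$ taking the fundamental
representation $H$ to $\rho$ and the quantum determinant to $R$. It maps
$(H^{\otimes n},H^{\otimes n})$ onto $\varepsilon(H_n(q))$. We write
$[d]_\mu=\mu^{d-1}+\mu^{d-3}+\dots+\mu^{1-d}$.\medskip

\noindent{\bf 6.1 Theorem} {\sl For every $D$ there is an integer $N=N(D)\geq1$
such that the following statements hold for all special objects $\rho$ with
dimension $d\geq3$, parameter $\mu\neq1$ and $[d]_\mu\leq D$.
\begin{description}
\item{\rm a)} $F$ is an equivalence if and only if
$(\rho^N,\rho^N)=\varepsilon(H_N(q))$.
\item{\rm b)} Suppose that $\rho$ is irreducible or, more generally, that
$\dim\rho=[d]_\mu$. Then either $F$ is an equivalence, or $\TT_\rho$ is a fusion
category of global dimension at most $N$.
\item{\rm c)} Up to tensor equivalence, the second alternative in {\rm b)} occurs
for only finitely many triples $(d,\mu,\TT_\rho)$.
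\end{description}}

\noindent{\bf Proof} Reversing the basis of $H$ identifies $S_\mu U(d)$ with
$S_{1/\mu}U(d)$, so we may assume $\mu<1$. The bound $[d]_\mu\leq D$ gives
$d\leq D$ and $\mu\geq1/D$.

The functor $F$ takes a standard solution for $H$ to a solution for $\rho$ whose
two arrows have norm $[d]_\mu^{1/2}$. If $\rho$ is irreducible, or if
$\dim\rho=[d]_\mu$, this solution is standard \cite{LR}. Standardness passes to
tensor products and subobjects. So $(\TT_\rho,F)$ is a quotient in the sense of
Definition 4.1. Statements b) and c) now follow from Corollary 5.3, applied to the
finitely many groups $SU(d)$ with $3\leq d\leq D$.

Let $N$ be as in b). The condition in a) is clearly necessary. Assume that it
holds. For $t\in(\rho,\rho)$, the arrow $t\otimes1_{\rho^{N-1}}$ lies in the
image of $F$. Taking partial traces, we see that $t$ does too, and so $\rho$ is
irreducible. Moreover $FV_{N\omega_1}$ is irreducible, because it is given by a
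minimal projection of $(\rho^N,\rho^N)$. Its dimension exceeds $N$, so
$\Dim\TT_\rho>N$. By b), $F$ is an equivalence.\medskip

\noindent{\it Remark} Both $\mu\neq1$ and $d\geq3$ are needed in b) and c). For
$\mu=1$, the defining representation of any irreducible closed subgroup of $SU(d)$
is an irreducible special object. These subgroups include the normalizer of the
torus and finite monomial groups of arbitrarily large order.

For $d=2$, every irreducible pseudoreal object of dimension $\mu+\mu^{-1}$ is
special. The exterior tensor product of the spin $1/2$ representation of
$S_{\mu_1}U(2)$ with the spin $1$ representation of $S_{\mu_2}U(2)$ is such an
object. This gives a proper quotient of infinite global dimension whenever
$\mu+\mu^{-1}\geq6$.

\begin{thebibliography}{ABB}

\bibitem[ABB]{ABB} M. Abert, N. Bergeron, I. Biringer, T. Gelander, N. Nikolov,
J. Raimbault, I. Samet, On the growth of $L^2$-invariants for sequences of
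lattices in Lie groups, Ann. of Math. 185 (2017).

\bibitem[Ar]{Ar} Y. Arano, Comparison of unitary duals of Drinfeld doubles and
complex semisimple Lie groups, Comm. Math. Phys. 351 (2017), arXiv:1605.00866.

\bibitem[BH]{BH} R. Boutonnet, C. Houdayer, Stationary characters on lattices of
semisimple Lie groups, Publ. Math. IH\'ES 133 (2021), arXiv:1908.07812.

\bibitem[CMS]{CMS} F. Calegari, S. Morrison, N. Snyder, Cyclotomic integers,
fusion categories, and subfactors, Comm. Math. Phys. 303 (2011).

\bibitem[DR]{DR} S. Doplicher, J.E. Roberts, A new duality theory for compact
groups, Invent. Math. 98 (1989).

\bibitem[ENO]{ENO} P. Etingof, D. Nikshych, V. Ostrik, On fusion categories,
Ann. of Math. 162 (2005).

\bibitem[GJ]{GJ} S.K. Ghosh, C. Jones, Annular representation theory for rigid
$C^*$-tensor categories, J. Funct. Anal. 270 (2016), arXiv:1502.06543.

\bibitem[GT]{GT} R.M. Guralnick, P.H. Tiep, Decompositions of small tensor powers
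and Larsen's conjecture, Represent. Theory 9 (2005).

\bibitem[INT]{INT} M. Izumi, S. Neshveyev, L. Tuset, Poisson boundary of the dual
of $SU_q(n)$, Comm. Math. Phys. 262 (2006).

\bibitem[Jo]{Jo} V.F.R. Jones, Quadratic tangles in planar algebras, Duke Math.
J. 161 (2012).

\bibitem[Jor]{Jor} B. Jordans, A classification of $SU(d)$-type $C^*$-tensor
categories, Internat. J. Math. 25 (2014), arXiv:1404.4204.

\bibitem[KW]{KW} D. Kazhdan, H. Wenzl, Reconstructing monoidal categories, Adv.
Soviet Math. 16 (1993).

\bibitem[LR]{LR} R. Longo, J.E. Roberts, A theory of dimension, $K$-Theory 11
(1997).

\bibitem[Ma]{Ma} G.A. Margulis, Discrete subgroups of semisimple Lie groups,
Springer, 1991.

\bibitem[NT]{NT} S. Neshveyev, L. Tuset, Compact quantum groups and their
representation categories, Cours Sp\'ecialis\'es 20, SMF, 2013.

\bibitem[NT2]{NT2} S. Neshveyev, L. Tuset, $K$-homology class of the Dirac
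operator on a compact quantum group, Doc. Math. 16 (2011).

\bibitem[NY]{NY} S. Neshveyev, M. Yamashita, Categorical duality for
Yetter--Drinfeld algebras, Doc. Math. 19 (2014), arXiv:1310.4407.

\bibitem[NZ]{NZ} A. Nevo, R.J. Zimmer, A structure theorem for actions of
semisimple Lie groups, Ann. of Math. 156 (2002).

\bibitem[P]{P} C. Pinzari, The representation category of the Woronowicz quantum
group $S_\mu U(d)$ as a braided tensor $C^*$-category, Internat. J. Math. 18
(2007), arXiv:math/0602295.

\bibitem[PR]{PR} C. Pinzari, J.E. Roberts, A rigidity result for extensions of
braided tensor $C^*$-categories derived from compact matrix quantum groups, Comm.
Math. Phys. 306 (2011), arXiv:1007.4480.

\bibitem[PV]{PV} S. Popa, S. Vaes, Representation theory for subfactors,
$\lambda$-lattices and $C^*$-tensor categories, Comm. Math. Phys. 340 (2015),
arXiv:1412.2732.

\bibitem[Sh]{Sh} Y. Shalom, Rigidity of commensurators and irreducible lattices,
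Invent. Math. 141 (2000).

\bibitem[So]{So} Ya.S. Soibelman, The algebra of functions on a compact quantum
group, and its representations, Leningrad Math. J. 2 (1991).

\bibitem[T1]{T1} R. Tomatsu, Amenable discrete quantum groups, J. Math. Soc.
Japan 58 (2006).

\bibitem[T2]{T2} R. Tomatsu, A characterization of right coideals of quotient
type and its application to classification of Poisson boundaries, Comm. Math.
Phys. 275 (2007).

\bibitem[Wo]{Wo} S.L. Woronowicz, Tannaka--Krein duality for compact matrix
pseudogroups. Twisted $SU(N)$ groups, Invent. Math. 93 (1988).

\end{thebibliography}

\end{document}
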